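\documentclass[11pt]{amsart}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand\arxiv[1]{\href{http://arxiv.org/abs/#1}{arXiv:#1}}
\newcommand\cO{\mathcal O}
\newcommand\defi[1]{\emph{#1}}
\newcommand\fm{\mathfrak m}
\newcommand\RR{\mathbb R}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\X{\mathfrak X}
\newcommand\ZZ{\mathbb Z}

\title{Harmonic cocycles on dual complexes of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cartwright proved that a topological surface of negative Euler characteristic
cannot be the dual complex of a strictly semistable degeneration of algebraic
surfaces. We give a short proof, based on one identity between quadratic forms
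and a count of linear equations. Combined with the cup product, the same
identity shows that a closed surface of negative Euler characteristic is not
even a homotopy retract of a dual complex. This recovers Cartwright's extension
to manifolds with fins and ornaments and proves his conjecture on homotopy
types.
\end{abstract}

\maketitle

When an algebraic surface degenerates to a union of smooth surfaces with normal
crossings, the pattern in which the components meet is recorded by a complex of
dimension at most~$2$. Cartwright~\cite{cartwright-excluded} discovered that the
topology of this complex is constrained. In this paper, we derive his
constraint, and a stronger one, from elementary linear algebra.

Throughout, $R$ is a rank~$1$ valuation ring, not necessarily discrete, with
maximal ideal~$\fm$ and algebraically closed residue field~$k$. A
\defi{degeneration} is a flat, proper $R$-scheme~$\X$ of relative dimension~$2$
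which is strictly semistable~\cite[Sec.~3]{gubler-rabinoff-werner}. This means
that each point has a Zariski neighborhood which is \'etale over
\begin{equation}\label{eq:chart}
\Spec R[x_0, x_1, x_2]/\langle x_0 \cdots x_m - \pi \rangle,
\end{equation}
where $m \leq 2$ and the non-zero element $\pi \in \fm$ may depend on the
neighborhood. The vertices, edges, and triangles of the \defi{dual complex}
correspond to the irreducible components, the irreducible double curves, and the
triple points of the special fiber.

\begin{thm}[{\cite[Thm.~1]{cartwright-excluded}}]\label{thm:main}
The dual complex of a degeneration is never homeomorphic to a topological
surface of negative Euler characteristic.
\end{thm}

Cartwright conjectured that homotopy equivalence to such a surface is also
impossible. As evidence, he excluded the following
complexes~\cite[Def.~2, Thm.~3]{cartwright-excluded}. As in his paper, the
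surfaces in these refinements are \defi{closed}, by which we mean compact,
connected, and without boundary.

\begin{defn}\label{def:fins}
A $2$-dimensional $\Delta$-complex is a \defi{hyperbolic manifold with fins and
ornaments} if it is a union of subcomplexes $\Sigma, F_1, \ldots, F_n, O$, where:
\begin{enumerate}
\item $\Sigma$ is a closed surface with $\chi(\Sigma) < 0$;
\item each $F_i$ is contractible and meets $\Sigma$ in a path, that is, an
embedded interval;
\item for $j < i$, the only points that $F_i$ may share with $F_j$ are the ends
of the path $F_i \cap \Sigma$;
\item $O$ has finitely many points in common with
$\Sigma \cup F_1 \cup \cdots \cup F_n$.
\end{enumerate}
\end{defn}

We treat the conjecture and these complexes together. Recall that $\Sigma$ is a
\defi{homotopy retract} of~$\Delta$ if there are continuous maps
$i \colon \Sigma \to \Delta$ and $r \colon \Delta \to \Sigma$ with $r \circ i$
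homotopic to the identity.

\begin{thm}\label{thm:refined}
Let $\Delta$ be the dual complex of a degeneration. Then no closed surface of
negative Euler characteristic is a homotopy retract of~$\Delta$. In particular,
$\Delta$ is not homotopy equivalent to such a surface, and it is not a
hyperbolic manifold with fins and ornaments.
\end{thm}

Like Cartwright, we use only two facts from geometry: the triple point formula
and the Hodge index theorem on each component. We call a complex equipped with
intersection numbers satisfying these two conditions an admissible weak tropical
surface (Definition~\ref{def:admissible}). What we prove is therefore
combinatorial, and it includes \cite[Thms.~4 and~16]{cartwright-excluded}.

\begin{thm}\label{thm:tropical}
The conclusions of Theorem~\ref{thm:refined} hold for every admissible weak
tropical surface~$\Delta$.
\end{thm}

The proof of Theorem~\ref{thm:main} goes as follows. We put an unknown on each
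edge and impose one linear equation for each triangle and one for each vertex,
so that the solutions form a space of dimension at least~$-\chi$. The two facts
from geometry force a solution to be determined by its values on a single
triangle. Thus $-\chi \leq 2$, and applying this bound to a triple cover gives a
contradiction.

The plan of bounding a space of $1$-forms from both sides comes
from~\cite{cartwright-excluded}, as do the propagation from one triangle to the
next and the use of covers. There, the lower bound is imported from the theory
of tropical surfaces~\cite[Thm.~4.7]{cartwright-surfaces}, and the argument also
needs sheaves of linear functions, combinatorial blow-ups, a tropical maximum
modulus principle, and intersection theory over non-Noetherian rings. Our proof
of Theorem~\ref{thm:main} uses none of these. It consists of
Lemma~\ref{lem:key}, a direct verification of the triple point formula in
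Proposition~\ref{prop:degeneration}, and the count at the start of
Section~\ref{sec:proofs}. For Theorem~\ref{thm:tropical}, a computation with cup
products replaces the induction over fins. We know of no earlier proof of the
conjecture.

Several of the ingredients have precedents. Lemmas~\ref{lem:key}
and~\ref{lem:codim} together amount to a short proof of a real-coefficient form
of \cite[Thm.~4.7]{cartwright-surfaces}, and the Perron--Frobenius theorem is
applied to the same matrices in \cite[Prop.~2.11]{cartwright-surfaces}. Summing
quadratic forms over the links of vertices is in the spirit of Garland's
method~\cite{garland}. Closed and co-closed $1$-forms with asymmetric weights on
triangulated surfaces appear in the work of Gortler, Gotsman, and
Thurston~\cite{gortler-gotsman-thurston}. Finally, Lemma~\ref{lem:wedge} imitates
the fact that a wedge product of holomorphic forms on a compact K\"ahler manifold
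vanishes as soon as it is exact, which is the starting point for topological
versions of the Castelnuovo--de Franchis theorem~\cite{catanese}.

\section{Tropical surfaces and harmonic cocycles}\label{sec:harmonic}

All our complexes are finite $\Delta$-complexes of dimension at most~$2$ which
are regular, so each simplex has distinct vertices. We call the $2$-simplices
\defi{facets} and write $\deg(e)$ for the number of facets containing an
edge~$e$. Cochains and cohomology have real coefficients. Weak tropical surfaces
were introduced in~\cite{cartwright-complexes,cartwright-surfaces}; here we do
not require them to be connected.

\begin{defn}\label{def:admissible}
A \defi{weak tropical surface} is a complex~$\Delta$ in which each edge~$e$, with
endpoints $v$ and~$w$, carries two integers satisfying
\begin{equation}\label{eq:triple}
\alpha(v,e) + \alpha(w,e) = \deg(e).
\end{equation}
For a vertex~$v$, let $M_v$ be the following symmetric matrix, indexed by the
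edges at~$v$. The diagonal entry for an edge~$e$ joining $v$ to~$w$ is
$-\alpha(w,e)$, and the entry for $e \neq e'$ is the number of facets that
contain both edges. We call $\Delta$ \defi{admissible} if every $M_v$ has at most
one positive eigenvalue, counted with multiplicity.
\end{defn}

A tropical surface in Cartwright's sense is the case where each $M_v$ has exactly
one positive eigenvalue. A finite covering space of an admissible weak tropical
surface is again one: we pull back the numbers~$\alpha$, and then the degrees of
the edges and the matrices~$M_v$ do not change.

For a $1$-cochain~$\omega$, let $\omega_v$ be the vector of its values on the
edges at~$v$, all directed away from~$v$. At each vertex~$v$ lying on an edge, fix
an eigenvector~$h_v$ for the largest eigenvalue of~$M_v$. We say that $\omega$ is
a \defi{harmonic cocycle} if
\begin{equation}\label{eq:harmonic}
d\omega = 0 \qquad\text{and}\qquad h_v \cdot \omega_v = 0 \text{ for all $v$}.
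\end{equation}
The next lemma says that the single equation at~$v$ implies one equation for
every edge at~$v$. If $e$ is an edge directed from $v$ to~$w$ and $f$ is a facet
containing~$e$, we write $e_f$ for the other edge of~$f$ at~$v$, directed away
from~$v$.

\begin{lem}\label{lem:key}
A harmonic cocycle~$\omega$ on an admissible weak tropical surface satisfies
$M_v \omega_v = 0$ for all~$v$. Equivalently, for each edge~$e$ directed from $v$
to~$w$,
\begin{equation}\label{eq:balanced}
\sum_{f \supset e} \omega(e_f) = \alpha(w,e)\, \omega(e).
\end{equation}
\end{lem}

\begin{proof}
We first claim that every $1$-cochain satisfies
\begin{equation}\label{eq:identity}
\sum_v \omega_v^T M_v \omega_v = - \sum_f d\omega(f)^2.
\end{equation}
By~(\ref{eq:triple}), the diagonal entries contribute
$-\sum_e \deg(e)\, \omega(e)^2$ to the left side. Thus, a facet on whose
cyclically directed edges $\omega$ takes the values $a$, $b$, $c$ accounts for
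$-(a^2+b^2+c^2)$ from the diagonal entries. Its three corners contribute
$-2ab$, $-2bc$, and $-2ca$ from the off-diagonal entries. The total is
$-(a+b+c)^2$, which proves the claim.

If $\omega$ is a harmonic cocycle, the right side of~(\ref{eq:identity}) is zero,
and each $\omega_v$ lies in~$h_v^\perp$. By admissibility, $h_v^\perp$ is spanned
by eigenvectors of~$M_v$ with non-positive eigenvalues. So every term on the left
side is non-positive, and hence is zero. Expanding $\omega_v$ in an orthonormal
basis of these eigenvectors, we see that only those with eigenvalue~$0$ occur.
\end{proof}

\begin{ex}
Take a regular complex homeomorphic to a torus, obtained as a quotient of the
tiling of the plane by equilateral triangles, and set all $\alpha(v,e) = 1$. Each
$M_v$ has eigenvalues $1, 0, 0, -2, -2, -3$, and we can take
$h_v = (1, \ldots, 1)$. Then (\ref{eq:harmonic}) is the usual discrete notion of
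harmonicity. Equation~(\ref{eq:balanced}) is a parallelogram law for adjacent
triangles, so the lemma says that the harmonic cocycles are the differentials of
linear functions on the plane.
\end{ex}

\section{Degenerations}

Let $\Delta$ be the dual complex of a degeneration~$\X$. We write $Y_v$ for the
component corresponding to a vertex~$v$ and $C_e$ for the double curve
corresponding to an edge~$e$. By~(\ref{eq:chart}), these are smooth and proper
over~$k$, and $\Delta$ is regular. If $e$ joins $v$ to~$w$, we define
$-\alpha(w,e)$ to be the self-intersection number of~$C_e$ on~$Y_v$.
Equation~(\ref{eq:triple}) is then the triple point formula, which is classical
for degenerations over a disk~\cite{persson}. The following statement is
\cite[Prop.~13]{cartwright-excluded}, and we prove it directly from the charts.

\begin{prop}\label{prop:degeneration}
These numbers make $\Delta$ an admissible weak tropical surface.
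\end{prop}

\begin{proof}
Two double curves on~$Y_v$ meet transversally, once for each facet containing
the corresponding edges. So $M_v$ is the intersection matrix of the double curves
on~$Y_v$. A smooth proper surface is projective, and by the Hodge index theorem
its intersection form is not positive definite on any plane of real
divisors~\cite[Rem.~II.4.10.2, Thm.~V.1.9]{hartshorne}. Hence $M_v$ has at most
one positive eigenvalue.

To prove~(\ref{eq:triple}), let $C = C_e$ and let $T$ be the reduced divisor of
triple points on~$C$. The line bundle
\begin{equation*}
L = \cO_{Y_v}(-C)\vert_C \otimes \cO_{Y_w}(-C)\vert_C \otimes \cO_C(-T)
\end{equation*}
has degree $\alpha(w,e) + \alpha(v,e) - \deg(e)$, and we show that it is trivial.
Near a closed point of~$C$, a chart~(\ref{eq:chart}) gives an equation
$xyz = \pi$, where $x$ and~$y$ cut out $Y_w$ and~$Y_v$ in the special fiber and
$z\vert_C$ is a local equation of~$T$. (If $m=1$, we put $z = 1$.) Thus
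$s = x \otimes y \otimes z$ generates~$L$ near that point. It is enough to show
that any two such generators differ by a constant, because then one of them is a
rational section without zeros or poles.

Let $s'$ come from a second chart $x'y'z' = \pi'$. As $R$ is a valuation ring, we
may assume that $\pi$ divides~$\pi'$. We work in the local ring~$A$ of~$\X$ at the
generic point of~$C$, where $z$ and~$z'$ are units. The ring $A/(x)$ is flat over
a polynomial ring over $R/(\pi)$ having $y$ as a variable, so $y$ is a
non-zero-divisor in~$A/(x)$. Both $y$ and~$y'$ are uniformizers of the discrete
valuation ring $A/(x, \fm) = \cO_{Y_w, C}$. Hence, in $A/(x)$, the element~$y'$ is
a unit multiple of~$y$ plus an element of the ideal generated by~$\fm$. The latter
element is nilpotent because $R$ has rank~$1$, so $y'$ is also a non-zero-divisor
in $A/(x)$. Since $x'y'z' = \pi' \in (\pi) \subset (x)$, we get $x' = ux$ for some
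$u \in A$. Symmetrically, $y' = u'y$. Now $\pi' = (uu'z'/z)\,\pi$, and $\pi$ is a
non-zero-divisor in~$A$ by flatness. Therefore $uu'z'/z = \pi'/\pi$ lies in~$R$,
and its restriction $s'/s$ to~$C$ is constant.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:degeneration}, it suffices to rule out an admissible weak
tropical surface~$\Delta$ which is homeomorphic to a connected surface with
$\chi(\Delta) < 0$. We allow the surface to have boundary. The first Betti number
of~$\Delta$ is positive, so $\pi_1(\Delta)$ surjects onto $\ZZ/3\ZZ$. Replacing
$\Delta$ by the corresponding connected triple cover, we may assume that
$\chi(\Delta) \leq -3$.

If $\Delta$ has $V$ vertices, $E$ edges, and $F$ facets, then (\ref{eq:harmonic})
consists of $F + V$ linear equations in $E$ unknowns. Its solution space has
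dimension at least $E - F - V \geq 3$. The cocycles on a single facet form a space
of dimension~$2$, so some non-zero harmonic cocycle~$\omega$ vanishes on the three
edges of a facet.

Suppose that $\omega$ vanishes on the edges of~$f$, and that $f'$ is another facet
sharing an edge~$e$ with~$f$. No third facet contains~$e$, so (\ref{eq:balanced})
gives $\omega(e_{f'}) = 0$. As $\omega$ is a cocycle, it vanishes on all three
edges of~$f'$. In a connected surface, every edge lies in a facet, and any two
facets are joined by a chain of facets adjacent along edges. Thus $\omega = 0$, a
contradiction.
\end{proof}

For the refinements, we need to know which cohomology classes are harmonic and
how they multiply. The link of a vertex~$v$ is the graph whose nodes are the edges
at~$v$ and whose arcs are the facets at~$v$. Its adjacency matrix is the
off-diagonal part of~$M_v$.

\begin{lem}\label{lem:codim}
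Let $\Delta$ be a connected weak tropical surface whose vertices have non-empty,
connected links. Then the classes of harmonic cocycles form a subspace of
codimension at most~$1$ in $H^1(\Delta)$.
\end{lem}

\begin{proof}
By the Perron--Frobenius theorem, the largest eigenvalue of an irreducible
symmetric matrix with non-negative off-diagonal entries is simple and has an
eigenvector with positive entries. So we may take each $h_v$ to be positive. If
$d\phi$ is harmonic, then the value of~$\phi$ at each vertex is a weighted
average, with positive weights, of its values at the neighbors. Looking at the
vertices where $\phi$ is maximal, we find that $\phi$ is constant. Hence the
harmonic cocycles inject into $H^1(\Delta)$. If $\Delta$ has $V$ vertices, they
are cut out by $V$ equations from the space of all cocycles, which has dimension
$\dim H^1(\Delta) + V - 1$.
\end{proof}

For $1$-cocycles $\omega$ and~$\eta$, we define a $2$-cochain by the determinant
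\begin{equation*}
(\omega \wedge \eta)(v_0v_1v_2)
= \omega(v_0v_1)\, \eta(v_0v_2) - \eta(v_0v_1)\, \omega(v_0v_2).
\end{equation*}
By the cocycle condition, this expression is alternating in the three vertices of
the facet, and it agrees with the simplicial cochain
$\omega \cup \eta - \eta \cup \omega$. So $\omega \wedge \eta$ represents the class
$2[\omega] \cup [\eta]$.

\begin{lem}\label{lem:wedge}
On an admissible weak tropical surface, a linear combination of wedge products of
harmonic cocycles which is a coboundary must be zero.
\end{lem}

\begin{proof}
Let $\omega$ and~$\eta$ be harmonic cocycles and let $e$ be directed from $v$
to~$w$. Orient each facet containing~$e$ so that its vertices begin with $v, w$.
By~(\ref{eq:balanced}),
\begin{equation*}
\sum_{f \supset e} (\omega \wedge \eta)(f)
= \omega(e) \sum_{f \supset e} \eta(e_f) - \eta(e) \sum_{f \supset e} \omega(e_f)
= 0.
\end{equation*}
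This says that $\omega \wedge \eta$ is orthogonal, in the standard inner product on
$2$-cochains, to the coboundary of the indicator cochain of~$e$. So the linear
combination is orthogonal to every coboundary, including itself.
\end{proof}

\begin{prop}\label{prop:degree}
Let $r$ be a continuous map from an admissible weak tropical surface~$\Delta$ to a
closed orientable surface~$\Sigma$ of genus $g \geq 3$. Then
$r^* \colon H^2(\Sigma) \to H^2(\Delta)$ is zero.
\end{prop}

\begin{proof}
Split each vertex of~$\Delta$ into one vertex for each connected component of its
link, discarding isolated vertices. The new complex maps to~$\Delta$ and has the
same edges and facets, and hence the same~$H^2$. It is admissible, because its
local matrices are diagonal blocks of the old ones. Treating its components one at
a time, we may therefore assume that Lemma~\ref{lem:codim} applies to~$\Delta$.

The classes in $H^1(\Sigma)$ whose pullbacks have harmonic representatives then
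include a hyperplane. The cup product on $H^1(\Sigma)$ is symplectic, so this
hyperplane is the orthogonal complement of a non-zero class~$a_g$, which we extend
to a symplectic basis $a_1, b_1, \ldots, a_g, b_g$. As $g \geq 3$, the pullbacks of
$a_1, b_1, a_2, b_2$ are represented by harmonic cocycles
$\omega_1, \eta_1, \omega_2, \eta_2$. By Lemma~\ref{lem:wedge}, the relations among
the cup products hold at the level of cochains:
\begin{equation*}
\omega_1 \wedge \eta_1 = \omega_2 \wedge \eta_2, \qquad
\omega_1 \wedge \omega_2 = \eta_1 \wedge \omega_2 = 0.
\end{equation*}
Suppose that $\omega_1 \wedge \eta_1$ is non-zero on a facet~$f$. Then $\omega_1$
and~$\eta_1$ restrict to a basis of the $2$-dimensional space of cocycles on~$f$.
The last two relations force $\omega_2$ to vanish on~$f$, which contradicts the
first. So $\omega_1 \wedge \eta_1 = 0$, and $r^*$ kills the generator
$a_1 \cup b_1$ of $H^2(\Sigma)$.
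\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tropical}]
Suppose that $i \colon \Sigma \to \Delta$ and $r \colon \Delta \to \Sigma$ exhibit a
closed surface with $\chi(\Sigma) < 0$ as a homotopy retract. By taking the
orientation cover if necessary, and then a connected double cover, we obtain a
finite cover $p \colon \Sigma' \to \Sigma$ which is orientable of genus at
least~$3$. The pullback $\Delta' = \Delta \times_\Sigma \Sigma'$ is a finite cover
of~$\Delta$, so it is admissible. Let $r' \colon \Delta' \to \Sigma'$ be the
projection. A homotopy from $p$ to $rip$ lifts to a homotopy from the identity
of~$\Sigma'$ to a map~$j$ with $pj = rip$. Then $(ip, j)$ maps $\Sigma'$
to~$\Delta'$, and its composition with~$r'$ is~$j$. Hence $r'$ is injective
on~$H^2(\Sigma') \neq 0$, contrary to Proposition~\ref{prop:degree}.

A homotopy equivalence is a special case of a homotopy retraction, so it remains
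to check that a complex as in Definition~\ref{def:fins} retracts onto~$\Sigma$. By
the Tietze extension theorem, each $F_i$ retracts onto the interval
$F_i \cap \Sigma$. Distinct fins meet only inside~$\Sigma$, so these maps and the
identity glue to a retraction of $\Sigma \cup F_1 \cup \cdots \cup F_n$
onto~$\Sigma$. On the finitely many points shared with~$O$, this retraction factors
through a map $[0,1] \to \Sigma$, because $\Sigma$ is path connected. By Tietze's
theorem again, it extends over~$O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Combine Proposition~\ref{prop:degeneration} with Theorem~\ref{thm:tropical}.
\end{proof}

\begin{thebibliography}{GRW16}

\bibitem[Car13]{cartwright-complexes}
D.~Cartwright, \emph{Tropical complexes}, \arxiv{1308.3813}.

\bibitem[Car15a]{cartwright-surfaces}
D.~Cartwright, \emph{Combinatorial tropical surfaces}, \arxiv{1506.02023}.

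\bibitem[Car15b]{cartwright-excluded}
D.~Cartwright, \emph{Excluded homeomorphism types for dual complexes of
surfaces}, \arxiv{1506.04712}.

\bibitem[Cat91]{catanese}
F.~Catanese, \emph{Moduli and classification of irregular Kaehler manifolds (and
algebraic varieties) with Albanese general type fibrations}, Invent. Math.
\textbf{104} (1991), 263--289.

\bibitem[Gar73]{garland}
H.~Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of
$p$-adic groups}, Ann. of Math. (2) \textbf{97} (1973), 375--423.

\bibitem[GGT06]{gortler-gotsman-thurston}
S.~J. Gortler, C.~Gotsman, and D.~Thurston, \emph{Discrete one-forms on meshes and
applications to 3D mesh parameterization}, Comput. Aided Geom. Design \textbf{23}
(2006), 83--112.

\bibitem[GRW16]{gubler-rabinoff-werner}
W.~Gubler, J.~Rabinoff, and A.~Werner, \emph{Skeletons and tropicalizations},
Adv. Math. \textbf{294} (2016), 150--215, \arxiv{1404.7044}.

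\bibitem[Har77]{hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52,
Springer, 1977.

\bibitem[Per77]{persson}
U.~Persson, \emph{On degenerations of algebraic surfaces}, Mem. Amer. Math. Soc.
\textbf{11} (1977), no.~189.

\end{thebibliography}

\end{document}
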